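\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}

\title{Dimension-free Edgeworth expansions in distribution norms\\
for non identically distributed random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a standardized sum of $n$ independent random vectors in $\R^d$, and let $\partial f$ be a derivative of a test function $f$. Bally, Caramellino and Poly bounded the error in the Edgeworth expansion of $\E\,\partial f(S)$ by the size of $f$ alone, up to an exponentially small term. They assumed Doeblin's condition and moments of all orders, and their constant is at least exponential in $d$. We prove such a bound with constants that do not depend on the dimension. The expansion of order $N$ needs only $N+3$ moments. Doeblin's condition is replaced by the requirement that the summands stay, on average, at total variation distance less than one from Gaussian vectors. For summands of size $\sqrt{d/n}$ the error is of order $(d/\sqrt n)^{N+1}$. Examples show that every term of the bound is needed. In fixed dimension we also obtain a necessary and sufficient condition, which extends Prohorov's.
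\end{abstract}

\tableofcontents

\section{Introduction}

\textbf{The framework.} Let $X_1,\dots,X_n$ be independent centred random vectors in $\R^d$ whose sum $S$ has identity covariance. This covers the sums $n^{-1/2}\sum_k C_{n,k}Y_k$ studied by Bally, Caramellino and Poly \cite{BCP}. Let $W$ be a standard Gaussian vector, $\Phi_N$ the Edgeworth polynomial of order $N$, and $\partial$ a derivative of order $q$. The main theorem of \cite{BCP} reads
\begin{equation}\label{old}
|\E\,\partial f(S)-\E(\partial f(W)\Phi_N(W))|\le C\big(n^{-(N+1)/2}\|f\|+e^{-cn}\|f\|_q\big).
\end{equation}
Here $\|f\|$ is a weighted supremum norm, and $\|f\|_q$ also includes the derivatives up to order $q$. The $Y_k$ must satisfy Doeblin's condition and have moments of all orders. The constant $C$ is at least exponential in $d$ and involves moments of order proportional to $d$. We determine the correct dependence on the moments and on the dimension, under a weaker regularity condition. The answer is expressed through the Lyapunov coefficients $L_p=\sum_k\E|X_k|^p$.

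\medskip
\textbf{The case of smooth test functions.} For fixed $d$ the theory is classical \cite{BR}. In high dimension, replacing the summands one by one costs $L_3$, which is about $d^{3/2}/\sqrt n$ when $|X_k|$ is about $\sqrt{d/n}$. Bonis \cite{Bo} and Fang and Koike \cite{FK} used cancellations between summands to work instead with $\sqrt{L_4}$, which is about $d/\sqrt n$. Theorem \ref{smooth} below exploits such cancellations at every order.

\medskip
\textbf{The case of general test functions.} For identically distributed summands, the CLT holds in total variation exactly when some convolution power has an absolutely continuous component \cite{Pr}; see \cite{BC} for expansions. For non identical summands in dimension one, Bobkov, Chistyakov and G\"otze \cite{BCG} proved $\dtv(S,W)\le CL_3$, assuming that the relative entropies of the summands with respect to Gaussian laws are bounded.

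The high-dimensional results in strong distances that we know of need much more regularity. They assume a spectral gap \cite{BG,CFP}, or an added Gaussian vector of fixed variance \cite{La}, or exponential moments together with Fourier decay \cite{Ka}. Such assumptions can allow a better dependence on $d$ than is possible here. For convex sets no regularity is needed, and Ling \cite{Li} and Zhilova \cite{Zh} recently obtained the bounds $CL_3$ and $C\sqrt{L_4}$ with absolute constants. Corollary \ref{tv} gives both bounds over all Borel sets, under our regularity condition. In particular it extends the total variation theorem of \cite{BCG} to every dimension, with a weaker hypothesis and a constant independent of $d$.

\medskip
\textbf{Convergence in distribution norms.} Our main result is Theorem \ref{main}. For $N\ge1$ it replaces the right hand side of \eqref{old} by
\[
C\big(L_{N+3}+L_4^{(N+1)/2}\big)\big(\|f\|+e^{-c/a^2}\|\partial f\|\big),\qquad a^2=\max_k\|\Cov(X_k)\|.
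\]
For $N=0$ the first bracket is $L_3$, and fractional moments are allowed too. The regularity condition is that $1-\dtv(X_k,G_k)$ is at least $\varepsilon$ on average, where $G_k$ is the centred Gaussian vector with the covariance of $X_k$. The constant $C$ depends only on $N,q,\varepsilon$, and $c$ only on $\varepsilon$.

As in \cite{BCP}, we use convolution operators and a Nummelin splitting. However, the regular part of the splitting now has only a bounded density, so Malliavin integration by parts is unavailable. We estimate the density of a sum of such variables by exponential tilting and Fourier inversion, as in the saddlepoint method, and we control the Fourier integral by Ball's form of the Brascamp--Lieb inequality. This inequality is a known tool for marginal densities \cite{Ba,LPP}. The point here is to make it lose only a factor $\exp(C\sum_k(\E|X_k|^2)^2)$, for summands of arbitrary rank. A density comparison for Gaussian-smoothed Rademacher sums is used in \cite{Zh}. We also borrow the random partition of the summands into blocks, which appears in \cite{Li,Zh}.

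\medskip
\textbf{Examples.} Section \ref{examples} shows that each of $L_4^{(N+1)/2}$, $L_{N+3}$ and $e^{-c/a^2}$ is needed. In particular, $d=o(\sqrt n)$ is the exact range of the CLT in total variation for the sums considered there.

\section{Notation and main results}\label{results}

The summands $X_k$ are independent, centred and not identically zero. Their covariance matrices $\sigma_k$ satisfy
\begin{equation}\label{norm}
\sum_{k=1}^n\sigma_k=\Id_d .
\end{equation}
For a set of indices $I$ put $S_I=\sum_{k\in I}X_k$ and $\sigma_I=\sum_{k\in I}\sigma_k$. The vectors $G_k\sim N(0,\sigma_k)$ are independent, and $\gamma_m$ denotes the standard Gaussian law on $\R^m$ or its density. We write $\|\cdot\|$ and $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms, and set
\[
\alpha_k^2=\E|X_k|^2,\qquad \tau^2=\sum_k\alpha_k^4,\qquad a^2=\max_k\|\sigma_k\|.
\]
Fix a real number $s>2$, let $N=\lceil s\rceil-3$, and define
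\[
\Lambda_s=\begin{cases}L_s,&s\le4,\\ L_s+L_4^{(N+1)/2},&s>4,\end{cases}
\qquad w(x)=\Big(1+\frac{|x|}{\sqrt d}\Big)^s,\qquad \|f\|_w=\sup_x\frac{|f(x)|}{w(x)} .
\]
The weight $w$ is convex and satisfies $w(x+y)\le w(x)w(y)$.

\subsection{The regularity condition and Nummelin's splitting}

Let $\dtv$ be the largest difference of probabilities over Borel sets, and put $\varepsilon_k=1-\dtv(X_k,G_k)$. Our hypothesis is that, for some $\varepsilon\in(0,1]$,
\begin{equation}\label{reg}
\sum_{k=1}^n\varepsilon_k\sigma_k\ge\varepsilon\,\Id_d .
\end{equation}
Write $X_k=A_kY_k$, where $A_k:\R^{m_k}\to\R^d$ is injective and $Y_k$ has identity covariance. Then $\varepsilon_k$ is the mass of the minimum of $\gamma_{m_k}$ and the law of $Y_k$. Hence, if $0<p\le\min(\varepsilon_k,1/2)$, we have in law
\begin{equation}\label{split}
Y_k=\chi_kV_k+(1-\chi_k)U_k,\qquad \PP(\chi_k=1)=p,\qquad \PP(V_k\in\cdot)\le p^{-1}\gamma_{m_k},
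\end{equation}
where $\chi_k\in\{0,1\}$, $V_k$ and $U_k$ are independent.

\begin{remark}\rm
We have $\varepsilon_k>0$ exactly when $Y_k$ has an absolutely continuous component. If the relative entropy of $X_k$ with respect to $G_k$ is at most $D$, then $\varepsilon_k\ge e^{-D}/2$ by the Bretagnolle--Huber inequality.

Doeblin's condition also implies \eqref{reg}. Suppose that $X_k$ is a linear image of a standardized vector in $\R^m$ whose law dominates $\varepsilon_0$ times Lebesgue measure on a ball of radius $r$. Chebyshev's inequality bounds the centre of the ball. So $\varepsilon_k\ge\varepsilon(m,r,\varepsilon_0)>0$, whatever $d$ is.
\end{remark}

\subsection{Main results}

We identify a polynomial $D(\xi)=\sum_j\langle T_j,\xi^{\otimes j}\rangle$, where the $T_j$ are symmetric tensors, with the differential operator $D(\nabla)$. The norm $|D|=\sum_j\|T_j\|_{\HS}$ satisfies $|DD'|\le|D||D'|$. The associated Hermite polynomial $H_D$ is characterized by
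\begin{equation}\label{hermite}
\E\,Df(W)=\E(f(W)H_D(W)),\qquad\text{and}\qquad \E H_D(W)^2=\sum_jj!\,\|T_j\|_{\HS}^2 .
\end{equation}
For $3\le j<s$, let $K_{I,j}$ be the part of degree $j$ of the formal series $\log\E e^{\xi\cdot S_I}$. Put $K_I=\sum_{3\le j<s}K_{I,j}$. A product $K_{I,j_1}\cdots K_{I,j_r}$ is given the \emph{weight} $\sum_i(j_i-2)$, and $\Gamma_I$ is the sum of the terms of $\exp K_I$ of weight at most $N$. The classical Edgeworth polynomial is $\Phi_N=H_{\Gamma_I}$ with $I=\{1,\dots,n\}$. Finally, $\partial=\partial_{u_1}\cdots\partial_{u_q}$, where $u_1,\dots,u_q$ are arbitrary unit vectors.

\begin{theorem}\label{main}
Let $s>2$, $q\ge0$ and $\varepsilon\in(0,1]$. There are constants $C=C(s,q,\varepsilon)$ and $c=c(\varepsilon)>0$ with the following property in every dimension. If \eqref{norm} and \eqref{reg} hold and $\Lambda_s\le1$, then for every $f\in C^q(\R^d)$ (every measurable $f$ if $q=0$) with $\|f\|_w+\|\partial f\|_w<\infty$,
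\begin{equation}\label{mainbound}
\big|\E\,\partial f(S)-\E(\partial f(W)\Phi_N(W))\big|\le C\Lambda_s\big(\|f\|_w+e^{-c/a^2}\|\partial f\|_w\big).
\end{equation}
\end{theorem}

The proof is in Section \ref{proofs}.

\begin{remark}\rm
In the setting of \cite{BCP}, take $s=N+3$. Then $\Lambda_s=O(n^{-(N+1)/2})$ and $a^2=O(1/n)$, so we recover \eqref{old}. For $f$ of faster polynomial growth, take a larger $s$ and discard the extra terms after Gaussian integration by parts. The correctors of \cite{BCP} differ from $\Phi_N$ by $O(n^{-(N+1)/2})$. Indeed, both come from truncating the formal series $\prod_k\E e^{\xi\cdot X_k}/\E e^{\xi\cdot G_k}$, and every discarded term has at most that size. Unlike \cite{BCP}, we do not give an explicit value of $c$, and we do not track the dependence on $\varepsilon$.
\end{remark}

\begin{corollary}\label{tv}
Under \eqref{norm} and \eqref{reg}, $\dtv(S,W)\le C(\varepsilon)\min\{L_3,\sqrt{L_4}\}$.
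\end{corollary}

\begin{proof}
We may assume that the minimum is at most $1$. Take $q=0$, and $s=3$ or $s=4$. In the second case $\E|\Phi_1(W)-1|\le C\sqrt{L_4}$, by \eqref{hermite} and Lemma \ref{cumulants}.
\end{proof}

Condition \eqref{reg} need not be necessary for a given decomposition of $S$ into summands. In fixed dimension it becomes necessary once the summands are grouped.

\begin{corollary}
Fix $d$. Let $Z_1,Z_2,\dots$ be independent and centred, with $\sup_k\E|Z_k|^s<\infty$ and with covariances bounded below by a positive multiple of $\Id_d$. Let $S_{j,n}$ be the standardized version of $Z_{j+1}+\dots+Z_{j+n}$. The following are equivalent.

\emph{(i)} There is $r$ such that $\sup_j\dtv(S_{j,r},W)<1$.

\emph{(ii)} For every $q$ there are $C,c>0$ such that, for all $j,n,f$, the left hand side of \eqref{mainbound} for $S_{j,n}$ is at most $Cn^{-(s-2)/2}(\|f\|_w+e^{-cn}\|\partial f\|_w)$.
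\end{corollary}

For identically distributed summands, (i) is Prohorov's condition.

\begin{proof}
Statement (ii) with $q=0$ implies (i), since $\Phi_N\to1$ in $L^2(\gamma_d)$ uniformly in $j$. Conversely, assume (i). Cut the $n$ terms into $\lfloor n/r\rfloor$ consecutive groups of size $r$ and fewer than $r$ single terms. This does not change $\Phi_N$. For $n\ge r$ the groups carry a fixed fraction of the covariance, so the new summands satisfy \eqref{reg}. Moreover $\Lambda_s=O(n^{-(s-2)/2})$ and $a^2=O(1/n)$. Theorem \ref{main} gives (ii) for large $n$, and for bounded $n$ it is trivial.
\end{proof}

\subsection{Convergence in distribution norms}

If $q$ of the summands have differentiable densities, the norm of $\partial f$ can be eliminated.

\begin{proposition}\label{density}
In the setting of Theorem \ref{main}, let $q\ge1$. Suppose that $X_1,\dots,X_q$ have densities $p_k\in W^{1,1}(\R^d)$ with $\int w\,|\partial_up_k|\le D$ for all unit vectors $u$. Then the density $p_S$ of $S$ satisfies
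\[
\int w\,\big|\partial(p_S-\Phi_N\gamma_d)\big|\le C\Lambda_s\big(1+D^qe^{-c/a^2}\big).
\]
\end{proposition}

For $X_k=n^{-1/2}C_kY_k$ with fixed invertible $C_k$, we have $D=O(\sqrt n)$, so the last bracket is bounded. This gives expansions of every order for the density, whereas the result on densities in \cite[Section 2.3]{BCP} stops at $N=0$. The proof is in Section \ref{proofs}.

\section{Examples}\label{examples}

\subsection{The dependence on the dimension}

Let $Y$ be a standardized real random variable with all moments finite, an absolutely continuous component, and $\E Y^3\ne0$. Let $n=d\nu$. Take as summands the vectors $\nu^{-1/2}Y_{i,k}e_i$ for $i\le d$ and $k\le\nu$, where the $Y_{i,k}$ are independent copies of $Y$ and $(e_i)$ is the canonical basis. Put $t=d/\sqrt n$, so that $L_4=t^2\,\E Y^4$.

\begin{proposition}
For each $N\ge0$ and all $t\le t_0$, the total variation norm of $\PP(S\in\cdot)-\Phi_N\gamma_d$ lies between $ct^{N+1}$ and $Ct^{N+1}$. The positive constants $t_0,c,C$ depend only on $N$ and the law of $Y$. Moreover, $\dtv(S,W)$ is of exact order $\min(1,d/\sqrt n)$.
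\end{proposition}

\begin{proof}
For $p\ge4$ we have $L_p\le t^{p-2}\E|Y|^p$. Theorem \ref{main} with $s=N+4$ shows that $\Phi_{N+1}\gamma_d$ approximates the law of $S$ within $O(t^{N+2})$. By Lemma \ref{cumulants}, $\Phi_{N+1}-\Phi_N$ has $L^2(\gamma_d)$ norm $O(t^{N+1})$. Its top Hermite component corresponds to $K_3^{N+1}/(N+1)!$, where $K_3=\frac{\E Y^3}{6\sqrt\nu}\sum_i\xi_i^3$.

The coefficients of $(\sum_i\xi_i^3)^{N+1}$ are positive integers with sum $d^{N+1}$. Distinct monomials give orthogonal Hermite polynomials of norm at least $1$. So the $L^2$ norm is at least $c(d/\nu)^{(N+1)/2}=ct^{N+1}$. On polynomials of bounded degree, the Gaussian $L^1$ and $L^2$ norms are equivalent uniformly in $d$ \cite[Chapter 5]{Ja}. This proves the first claim.

Now take $N=0$ and $t>t_0$. If $\nu\ge4t_0^{-2}$, project onto $\lfloor t_0^2\nu\rfloor$ coordinates and use the first claim. Otherwise project onto one coordinate, whose law is one of finitely many non-Gaussian laws.
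\end{proof}

\subsection{The Lyapunov coefficient}

Let $d=1$ and let $\kappa>0$ be small. Let $X_k$ take each of the values $\pm1$ with probability $\kappa/(2n)$. Otherwise let it be a centred Gaussian variable, with variance chosen so that $\E X_k^2=1/n$. Condition \eqref{reg} holds with an absolute $\varepsilon$. As $n\to\infty$, both $L_s$ and the even cumulants of $S$ of order at least $4$ tend to $\kappa$. Also $\E\cos S\to\exp(-\frac12+\kappa(\cos1-\frac12))$. Hence
\[
\lim_n\big(\E\cos S-\E(\Phi_N(W)\cos W)\big)=\kappa\, e^{-1/2}\sum_{j\ge\max(s,4),\ j\text{ even}}\frac{(-1)^{j/2}}{j!}+O(\kappa^2).
\]
The alternating sum is not zero, so the error has order $L_s$. For $s>4$ the other term of $\Lambda_s$ is $o(\kappa)$ in the limit.

\subsection{The exponential term}

Let $d=1$, and let $\sqrt nX_k$ be $0$ or $N(0,2)$, each with probability $1/2$. Then $a^2=1/n$, and $S$ has an atom of mass $2^{-n}$ at $0$. Let $q\ge1$ and $f(x)=h^q\psi(x/h)$, where $\psi\in C_c^\infty$ and $\psi^{(q)}(0)=1$. As $h\to0$ we have $\|f\|_w\to0$, while $\|\partial f\|_w$ stays bounded and the error tends to $2^{-1/a^2}$. So the exponential term is optimal up to the value of $c$.

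\section{The case of smooth test functions}

From now on we assume \eqref{norm} and $\Lambda_s\le1$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $s,q,\varepsilon$ and on any explicitly fixed parameters, never on $d$, $n$ or the $m_k$. This section does not use \eqref{reg}.

Put $\delta=L_s^{1/2}$ if $s\le4$, and $\delta=\max(L_4^{1/2},L_s^{1/(s-2)})$ if $s>4$. By Jensen's and H\"older's inequalities,
\begin{equation}\label{delta}
\tau^2\le L_{\min(s,4)}\le\delta^2\le1,\qquad L_j\le\delta^{j-2}\ \ (4\le j\le s),\qquad \delta^{\max(N+1,2)}\le\Lambda_s .
\end{equation}
Define the commuting operators
\[
P_Ig(x)=\E g(x+S_I),\qquad P_I^Gg(x)=\E g\Big(x+\sum_{k\in I}G_k\Big),\qquad \cE_I=\Gamma_IP_I^G .
\]
We drop $I$ when it contains all indices. The left hand side of \eqref{mainbound} is then $|(P-\cE)\partial f(0)|$. Rosenthal's inequality \eqref{rosenthal} gives $\E w(S_I)\lesssim1$, hence $\|P_Ig\|_w\lesssim\|g\|_w$. The same holds if each $X_k$ is replaced by a mixture of the laws of $X_k$ and $G_k$, because $\E|G_k|^s\lesssim\alpha_k^s\le\E|X_k|^s$.

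For smooth functions we use the norms
\[
\|g\|_{j,w}=\sup\{\|Dg\|_w:\ \deg D\le j,\ |D|\le1\}.
\]
Let $\theta\,\Id\le\Sigma\le\theta^{-1}\Id$. Apply \eqref{hermite} to $D(\Sigma^{-1/2}\xi)$ and use the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{gauss}
\big\|\E f(\cdot+\Sigma^{1/2}W)\big\|_{j,w}\le C(j,\theta,s)\|f\|_w .
\end{equation}

\begin{lemma}\label{cumulants}
We have $|K_{I,j}|\lesssim\delta^{j-2}$ for $3\le j<s$. Consequently $|\Gamma_I|\lesssim1$, and $|\Gamma_I\Gamma_{I'}-\Gamma_{I\cup I'}|\lesssim\Lambda_s$ for disjoint $I,I'$.
\end{lemma}

\begin{proof}
Put $\mu_{k,j}=\E|X_k|^j$. The polynomial $\E(\xi\cdot X_k)^j$ has norm at most $\mu_{k,j}$, and $\mu_{k,i}\mu_{k,j}\le\mu_{k,i+j}$. Thus $|K_{I,j}|\lesssim L_j$, which settles $j\ge4$.

For $j=3$, let $T$ be a tensor with $\|T\|_{\HS}=1$. By \eqref{norm}, $\sum_k\E\|T(X_k,\cdot,\cdot)\|_{\HS}^2=1$. The Cauchy--Schwarz inequality gives
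\[
\sum_k\E|\langle T,X_k^{\otimes3}\rangle|\le\Big(\sum_k\E|X_k|^41_{\{|X_k|\le1\}}\Big)^{1/2}+\sum_k\E|X_k|^31_{\{|X_k|>1\}}\le\delta+L_s\le2\delta .
\]
Finally, $K_{I\cup I',j}=K_{I,j}+K_{I',j}$. So $\Gamma_I\Gamma_{I'}-\Gamma_{I\cup I'}$ consists of terms of weight greater than $N$, and it vanishes if $N=0$.
\end{proof}

\begin{theorem}\label{smooth}
Let $J=(N+1)(N+3)$. For every $I$ and every $g\in C^J(\R^d)$ with $\|g\|_{J,w}<\infty$,
\[
\|(P_I-\cE_I)g\|_w\lesssim\Lambda_s\|g\|_{J,w}.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1: one summand.} Write $[\,\cdot\,]_{<r}$ for the truncation of a formal series to degrees less than $r$. Let $M_k=\sum_{j<s}\E(\xi\cdot X_k)^j/j!$, and define $M_k^G$ in the same way from $G_k$. For $t\in[0,1]$ put
\[
P_k^t=tP_{\{k\}}+(1-t)P_{\{k\}}^G,\qquad M_k^t=tM_k+(1-t)M_k^G,\qquad Q_k^t=\big[(M_k-M_k^G)/M_k^t\big]_{<s}.
\]
The homogeneous parts $Q_{k,j}^t$ of $Q_k^t$ have degrees $3\le j<s$. As in Lemma \ref{cumulants}, $|Q_{k,j}^t|\lesssim\mu_{k,j}$. Also $Q_{k,3}^t=K_{\{k\},3}$, and
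\begin{equation}\label{intQ}
\int_0^1Q_k^t\,dt=[\log M_k-\log M_k^G]_{<s}=K_{\{k\}} .
\end{equation}
For $0<r\le s$, treating $|y|\le1$ and $|y|>1$ separately, Taylor's formula gives
\[
\Big|g(x+y)-\sum_{j<r}\frac{(y\cdot\nabla)^jg(x)}{j!}\Big|\lesssim\|g\|_{\lceil r\rceil,w}\,w(x)\,(|y|^r+|y|^s).
\]
Apply this to $g$ with $r=s$, and to $Q_{k,j}^tg$ with $r=s-j$. Since $\mu_{k,s}\le1$ and $\mu_{k,j}\,\mu_{k,s}^{(s-j)/s}\le\mu_{k,s}$, we get
\[
(P_k^1-P_k^0)g\approx(M_k-M_k^G)g,\qquad P_k^tQ_{k,j}^tg\approx[M_k^t]_{<s-j}\,Q_{k,j}^tg,
\]
with errors whose $\|\cdot\|_w$ norms are $\lesssim\mu_{k,s}\|g\|_{N+3,w}$. Moreover $\sum_j[M_k^t]_{<s-j}Q_{k,j}^t=M_k-M_k^G$. So $R_k^t=P_k^1-P_k^0-Q_k^tP_k^t$ satisfies $\|R_k^tg\|_w\lesssim\mu_{k,s}\|g\|_{N+3,w}$.

\textbf{Step 2: interpolation.} Let $P^t=\prod_{k\in I}P_k^t$ and $Q^t=\sum_{k\in I}Q_k^t$. Then
\[
\frac{d}{dt}P^t=Q^tP^t+R^t,\qquad R^t=\sum_{k\in I}R_k^t\prod_{l\in I\setminus\{k\}}P_l^t,\qquad \|R^tg\|_w\lesssim L_s\|g\|_{N+3,w}.
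\]
The cubic part of $Q^t$ is $K_{I,3}$. So Lemma \ref{cumulants} and \eqref{delta} give $|Q^t|\lesssim\delta$, and $Q^t=0$ if $N=0$. Put $K^t=\int_t^1Q^u\,du$ and $e_N(x)=\sum_{i\le N}x^i/i!$. Then
\[
\frac{d}{dt}\big(e_N(K^t)P^t\big)=\frac{(K^t)^NQ^t}{N!}\,P^t+e_N(K^t)R^t .
\]
Integrate over $[0,1]$. By \eqref{intQ}, $K^0=K_I$, and we obtain
\[
\|(P_I-e_N(K_I)P_I^G)g\|_w\lesssim\Lambda_s\|g\|_{J,w}.
\]
Finally, $e_N(K_I)-\Gamma_I$ consists of terms of weight greater than $N$ and degree at most $J$, and it vanishes if $N=0$. Its norm is therefore $\lesssim\Lambda_s$.
\end{proof}

\section{The case of general test functions}

\subsection{Density estimates based on Nummelin's splitting}

Call a random vector \emph{$\beta$-dominated} if its law is at most $\beta$ times a Gaussian law whose covariance has eigenvalues in $[1/\beta,\beta]$. In this subsection $c$ and $C$ depend only on $\beta$, unless stated otherwise.

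\begin{lemma}\label{dom}
Let $V\in\R^m$ be $\beta$-dominated, with characteristic function $\varphi$.

\emph{(a)} $c\,\Id\le\Cov(V)\le C\,\Id$, and $\E e^{z\cdot(V-\E V)}\le e^{C|z|^2}$ for all $z$.

\emph{(b)} The standardized version of $V$ is $C$-dominated. So is the tilted law $e^{x\cdot y}\PP(V\in dy)/\E e^{x\cdot V}$, for $|x|\le1$.

\emph{(c)} For each $r>0$ there are $\lambda=\lambda(\beta,r)>0$ and sets $\mathcal Z_l\subset\R^m$, $l\ge1$, with $\#\mathcal Z_l\le2\beta e^{2l}$, having the following property. If $|z|>r$, then for some $l$ and some $\zeta\in\mathcal Z_l$,
\[
|\varphi(z)|\le\exp\big(-\lambda(1+l+|z-\zeta|^2)\big).
\]
\end{lemma}

\begin{proof}
After an affine change of variables, which distorts distances by a factor at most $\sqrt\beta$, we may assume that $V$ has law $h\gamma_m$ with $h\le\beta$. For every unit vector $u$, the density of $u\cdot V$ is then at most $\beta\gamma_1$. This gives (a) and $|\E V|\le\beta$. Part (b) follows from (a), from $\E e^{x\cdot V}\ge e^{-\beta|x|}$, and from $e^{x\cdot y}\gamma_m(y)=e^{|x|^2/2}\gamma_m(y-x)$.

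For (c), let $|z|>r$. The density of $z\cdot V$ modulo $2\pi$ is bounded by a constant $C(\beta,r)$. Since $1-|\varphi(z)|=\E(1-\cos(z\cdot V-b))$ for some real $b$, we get $|\varphi(z)|\le e^{-c_1}$ with $c_1=c_1(\beta,r)>0$.

Next we use the Hal\'asz--Montgomery argument for large values. The functions $e^{iz\cdot y}$ have inner products $e^{-|z-z'|^2/2}$ in $L^2(\gamma_m)$, and $\int h^2d\gamma_m\le\beta$. Put $r_l^2=4l+2\log(2\beta)$. Suppose that $\nu$ points $z_j$, at mutual distances at least $r_l$, satisfy $|\varphi(z_j)|\ge e^{-l}$. Pair $h$ with $\sum_jb_je^{iz_j\cdot y}$, for suitable $b_j$ of modulus one. The Cauchy--Schwarz inequality gives
\[
\nu^2e^{-2l}\le\beta\big(\nu+\nu^2e^{-r_l^2/2}\big)=\beta\nu+\tfrac12\nu^2e^{-2l},
\]
so $\nu\le2\beta e^{2l}$. Let $\mathcal Z_l$ be a maximal family of such points.

Let $|z|>r$ with $\varphi(z)\ne0$, and take the least $l\ge1$ such that $|\varphi(z)|\ge e^{-l}$. Then $|\varphi(z)|\le\min(e^{-c_1},e^{1-l})$, and $|z-\zeta|^2\le r_l^2\le Cl$ for some $\zeta\in\mathcal Z_l$. This proves (c).
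\end{proof}

A \emph{dominated sum} is a vector $T=\sum_kB_kV_k$, where the $V_k$ are independent, standardized and $\beta$-dominated, the $B_k$ are injective, and $\sum_kB_kB_k^*=\Id_d$. In the rest of this subsection $\alpha_k,a,\tau$ refer to the summands $B_kV_k$. Thus $\alpha_k=\|B_k\|_{\HS}$ and $a=\max_k\|B_k\|$. Note that
\begin{equation}\label{row}
\Big|\sum_kB_kx_k\Big|^2\le\sum_k|x_k|^2\quad\text{for all vectors }x_k .
\end{equation}
By the singular value decomposition, $B_k^*\xi$ has coordinates $(s_{ki}\,e_{ki}\cdot\xi)_i$ in an orthonormal basis, with $s_{ki}>0$ and unit vectors $e_{ki}$. We have $\sum_is_{ki}^2=\alpha_k^2$ and $\sum_{k,i}s_{ki}^2\,e_{ki}\otimes e_{ki}=\Id_d$. So Ball's inequality \eqref{ball} applies, with exponents $s_{ki}^2$ whose sum is $d$.

Let $\Theta_r(u)=u^2$ for $0\le u\le r^2$, and $\Theta_r(u)=2r^2u-r^4$ for $u>r^2$. This function is convex and at most $\min(u^2,2r^2u)$. If $z=(s_{ki}t_i)_i$, Jensen's inequality gives, for $M\ge0$,
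\begin{equation}\label{separate}
e^{-|z|^2/2+M\Theta_r(|z|^2)}\le\prod_ig_k(t_i)^{s_{ki}^2},\qquad g_k(t)=\exp\Big(-\frac{t^2}2+\frac{M\Theta_r(\alpha_k^2t^2)}{\alpha_k^2}\Big).
\end{equation}
Assume $Mr^2\le1/8$. Then $g_k(t)\le e^{-t^2/2}+M\alpha_k^2t^4e^{-t^2/4}$. Hence, with an absolute constant $C$,
\begin{equation}\label{onedim}
(2\pi)^{-1/2}\int g_k(t)e^{vt}\,dt\le(1+CM\alpha_k^2)\,e^{2v^2},\qquad v\in\R .
\end{equation}
Combining \eqref{ball}, \eqref{separate} and \eqref{onedim} with $v=0$, we obtain
\begin{equation}\label{quartic}
\E\exp\Big(M\sum_k\Theta_r(|B_k^*W|^2)\Big)\le e^{CM\tau^2}\qquad\text{if }Mr^2\le1/8 .
\end{equation}

\begin{lemma}\label{fourier}
Let $\varphi$ be the characteristic function of a dominated sum, and put $\fm(d\xi)=(2\pi)^{-d/2}|\varphi(\xi)|\,d\xi$. If $\max_k\alpha_k$ is small enough in terms of $\beta$, then for all $h\in\R^d$,
\[
\fm(\R^d)\le e^{C\tau^2},\qquad\int\min(1,|h\cdot\xi|)\,\fm(d\xi)\le Ce^{C\tau^2}\big(|h|+e^{-c/a^2}\big).
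\]
\end{lemma}

\begin{proof}
Let $\varphi_k$ be the characteristic function of $V_k$, and let $V_k'$ be an independent copy of $V_k$. Then $|\varphi_k(z)|^2=\E\cos(z\cdot(V_k-V_k'))$. So Lemma \ref{dom}(a) gives $|\varphi_k(z)|\le e^{-|z|^2/2+M|z|^4}$ with $M=M(\beta)$. Fix $r$ with $Mr^2\le1/8$. Let $\lambda$ and $\mathcal Z_{k,l}$ be given by Lemma \ref{dom}(c) for $V_k$. For $\xi\in\R^d$ define
\[
z_k=B_k^*\xi,\qquad F=\{k:|z_k|>r\},\qquad\xi'=\sum_{k\notin F}B_kz_k .
\]

\textbf{Step 1.} We prove that
\begin{equation}\label{master}
\int e^{\lambda\#F+v\cdot\xi'}\,\fm(d\xi)\le e^{C\tau^2+2|v|^2},\qquad v\in\R^d .
\end{equation}
Put $v_{ki}=e_{ki}\cdot v$. Writing $\zeta_i$ for the coordinates of $\zeta$ in the basis used for $B_k^*\xi$, set
\[
g_{ki}(t)=g_k(t)e^{v_{ki}t}+\sum_{l\ge1}\ \sum_{\zeta\in\mathcal Z_{k,l}}\exp\Big(-\frac{\lambda l}{\alpha_k^2}-\lambda\Big(t-\frac{\zeta_i}{s_{ki}}\Big)^2\Big),
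\qquad \Pi_k=\prod_ig_{ki}(e_{ki}\cdot\xi)^{s_{ki}^2}.
\]
If $k\notin F$, keep only the first term of each $g_{ki}$. Then \eqref{separate} gives $|\varphi_k(z_k)|e^{v\cdot B_kz_k}\le\Pi_k$. If $k\in F$, keep in each $g_{ki}$ only the term indexed by the pair $(l,\zeta)$ that Lemma \ref{dom}(c) provides for $z_k$. This gives
\[
e^\lambda|\varphi_k(z_k)|\le e^{-\lambda l-\lambda|z_k-\zeta|^2}\le\Pi_k .
\]
So the left hand side of \eqref{master} is at most $(2\pi)^{-d/2}\int\prod_k\Pi_k\,d\xi$. For small $\alpha_k$, \eqref{onedim} yields
\[
(2\pi)^{-1/2}\int g_{ki}\le(1+C\alpha_k^2)e^{2v_{ki}^2}+C\sum_{l\ge1}e^{2l-\lambda l/\alpha_k^2}\le e^{C\alpha_k^2+2v_{ki}^2}.
\]
Ball's inequality now proves \eqref{master}. The first assertion of the lemma follows with $v=0$.

\textbf{Step 2.} Suppose that $1\le\#F\le1/(2a^2)$, and choose $k$ maximizing $|z_k|$. We have $z_k=B_k^*\xi'+\sum_{j\in F}B_k^*B_jz_j$ and $\|B_k^*B_j\|\le a^2$. Hence $|B_k^*\xi'|\ge|z_k|/2>r/2$. By \eqref{master} and Lemma \ref{tail},
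\[
\fm(F\neq\emptyset)\le\fm\big(\#F>1/(2a^2)\big)+\fm\big(\max_k|B_k^*\xi'|>r/2\big)\le Ce^{C\tau^2}e^{-c/a^2}.
\]
If $F=\emptyset$, then $\xi=\xi'$. Applying \eqref{master} with $v=\pm h/|h|$ gives $\int|h\cdot\xi'|\,d\fm\le Ce^{C\tau^2}|h|$. This proves the second assertion.
\end{proof}

\begin{lemma}\label{saddle}
Let $T$ be a dominated sum with $\tau\le\tau_0$, and with $\max_k\alpha_k$ small enough in terms of $\beta$. Then $T$ has a continuous density $p$, and for $|h|\le1$,
\[
\int w\,|p-\gamma_d|\le C'\sqrt\tau,\qquad\int w(y)\,|p(y+h)-p(y)|\,dy\le C'\big(|h|+e^{-c/a^2}\big).
\]
Here $C'=C'(\beta,s,\tau_0)$, while $c$ depends only on $\beta$.
\end{lemma}

\begin{proof}
The density exists and is continuous by Lemma \ref{fourier}.

\textbf{Step 1: tilting.} Let $\psi_k(x)=\log\E e^{x\cdot V_k}$. Its third and fourth derivatives are cumulants of tilted laws. By Lemma \ref{dom}(a) and (b), they are bounded as multilinear forms for $|x|\le1$. So, with $\kappa_k=\nabla^3\psi_k(0)$,
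\[
\psi_k(x)=\tfrac12|x|^2+\tfrac16\kappa_k(x,x,x)+O(|x|^4),\qquad\nabla^2\psi_k(x)=\Id+\kappa_k(x,\cdot,\cdot)+O(|x|^2).
\]
Put $y_k=B_k^*y$, $\psi(y)=\sum_k\psi_k(y_k)$ and $\cK=\{y:\max_k|y_k|\le\rho\}$. The small number $\rho=\rho(\beta)$ will be fixed in Step 2, and the constants in Steps 1 and 2 do not depend on it.

For $y\in\cK$, the function $p_y(x)=e^{y\cdot x-\psi(y)}p(x)$ is the density of $\sum_kB_kV_k^y$, where $V_k^y$ is $V_k$ tilted by $y_k$. Its covariance is $\Id+E$, where
\[
E=\sum_kB_k\big(\nabla^2\psi_k(y_k)-\Id\big)B_k^* .
\]
For small $\rho$, each matrix in brackets has norm at most $1/2$, and so does $E$. After standardization the tilted sum is again a dominated sum, with $\beta$ replaced by $C$, and with $\alpha_k$ and $a$ at most doubled. Put $\Delta(y)=(2\pi)^{-d/2}\det(\Id+E)^{-1/2}e^{C\tau^2}$. Fourier inversion and Lemma \ref{fourier} give
\begin{equation}\label{tilted}
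\sup p_y\le\Delta(y),\qquad\sup|p_y(\cdot+h)-p_y|\le C\Delta(y)\big(|h|+e^{-c/a^2}\big).
\end{equation}
By \eqref{row}, applied column by column, $\|E\|_{\HS}^2\le C\sum_k\alpha_k^2|y_k|^2$. Also $\tr E=v\cdot y+O(\sum_k\alpha_k^2|y_k|^2)$. Here $v=\sum_kB_kv_k$, with $v_k$ defined by $v_k\cdot x=\tr(B_k\kappa_k(x,\cdot,\cdot)B_k^*)$. Since $|v_k|\le C\alpha_k^2$, we have $|v|\le C\tau$ by \eqref{row}.

Let $\vartheta$ be a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On all of $\R^d$ define
\[
Q(y)=\sum_k\Theta_\rho(|y_k|^2),\qquad Z(y)=\frac16\sum_k\vartheta\Big(\frac{|y_k|}\rho\Big)\kappa_k(y_k,y_k,y_k)-\frac{v\cdot y}2 .
\]
We have $-\log\det(\Id+E)\le-\tr E+\|E\|_{\HS}^2$ and $\alpha_k^2|y_k|^2\le\alpha_k^4+|y_k|^4$. It follows that, for a suitable $M=M(\beta)\ge 0$,
\begin{equation}\label{R}
e^{\psi(y)-|y|^2}\Delta(y)\le\gamma_d(y)e^{R(y)}\quad\text{on }\cK,\qquad\text{where }R=Z+M(\tau^2+Q).
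\end{equation}

\textbf{Step 2: the exponent $R$ is small.} The function $Z$ is odd. By \eqref{row},
\[
|\nabla Z|^2\le C\tau^2+C\sum_k|y_k|^41_{\{|y_k|\le2\rho\}}\le C(\tau^2+Q).
\]
Pisier's inequality \eqref{pisier} gives $\E e^{4Z(W)}\le\E e^{C(\tau^2+Q(W))}$. Fix $\rho$ so small that \eqref{quartic} applies both to this expression and to $\E e^{4MQ(W)}$. The Cauchy--Schwarz inequality then gives $\E e^{2R(W)}\le e^{C\tau^2}$. Since $\E R(W)\ge0$, we also have $\E e^{R(W)}\ge1$. Therefore
\begin{equation}\label{L2}
\E\big(e^{R(W)}-1\big)^2\le e^{C\tau^2}-1\le C'\tau^2 .
\end{equation}

\textbf{Step 3: conclusion.} By Lemma \ref{dom}(a), $\E e^{u\cdot(T-h)}\le e^{1+C|u|^2}$ for all $u$ and all $|h|\le1$. Minkowski's inequality and Lemma \ref{tail} then give
\begin{equation}\label{outside}
\E w(T-h)^2\le C',\qquad\PP(T-h\notin\cK)\le C\tau^2e^{-c/a^2}.
\end{equation}
On $\cK$ we have $p(y)=e^{\psi(y)-|y|^2}p_y(y)\le\gamma_d(y)e^{R(y)}$, by \eqref{tilted} and \eqref{R}. Hence
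\[
\int|p-\gamma_d|=2\int(p-\gamma_d)_+\le2\PP(T\notin\cK)+2\E|e^{R(W)}-1|\le C'\tau .
\]
The first assertion follows from the Cauchy--Schwarz inequality and \eqref{outside}.

For the second, note that $p(y+h)=e^{\psi(y)-|y|^2-h\cdot y}p_y(y+h)$. So, on $\cK$,
\[
|p(y+h)-p(y)|\le C\gamma_d(y)e^{R(y)}\big(|e^{-h\cdot y}-1|+|h|+e^{-c/a^2}\big).
\]
Multiply by $w$ and integrate, using H\"older's inequality and \eqref{L2}. The result is at most $C'(|h|+e^{-c/a^2})$. The integral outside $\cK$ is at most $\E[w(T)1_{\{T\notin\cK\}}]+\E[w(T-h)1_{\{T-h\notin\cK\}}]$. By \eqref{outside}, this is at most $C'e^{-c/(2a^2)}$.
\end{proof}

\subsection{Regularization by a block of summands}

We return to the summands $X_k$ and their parameters $\alpha_k,a,\tau$. Recall that $\tau\le1$.

\begin{lemma}\label{block}
Fix $\theta\in(0,1]$. Let $I$ satisfy $\sigma_I\ge\theta\,\Id$, and $\varepsilon_k\ge\varepsilon/2$ for all $k\in I$. Suppose that $a$ and $\max_{k\in I}\alpha_k$ are small enough in terms of $\varepsilon$ and $\theta$.

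\emph{(a)} We can write $P_I=P_I'+P_I''$, where $P_I'$ and $P_I''$ are convolution operators with
\[
\|P_I'f\|_{J,w}\lesssim\|f\|_w,\qquad\|P_I''f\|_w\lesssim\sqrt\tau\,\|f\|_w .
\]

\emph{(b)} There is $c=c(\varepsilon)>0$ such that, for $|h|\le1$,
\[
\|P_If(\cdot+h)-P_If\|_w\lesssim\big(|h|+e^{-c\theta/a^2}\big)\|f\|_w .
\]
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ depend only on $\varepsilon$. Use the splitting \eqref{split} with $p=\varepsilon/2$. Let $\Omega$ be the event $\{\sum_{k\in I}\chi_k\sigma_k\ge\frac p2\sigma_I\}$. By Lemma \ref{matrix}, $\PP(\Omega^c)\le e^{-c\theta/a^2}$.

Given $\chi=(\chi_k)$, the $X_k$ are independent, and their laws are at most $1/p$ times the unconditional ones. So \eqref{rosenthal} gives $\E(w(S_I)\mid\chi)\lesssim w(\E(S_I\mid\chi))$. Now
\[
\E(S_I\mid\chi)=\sum_{k\in I}\frac{\chi_k-p}{1-p}\,A_k\E V_k
\]
is a sum of independent centred vectors bounded by $C\alpha_k$. By \eqref{rosenthal} with exponent $2s$, we have $\E\,w(\E(S_I\mid\chi))^2\lesssim1$. Therefore, after decreasing $c$,
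\begin{equation}\label{bad}
\E\big(w(S_I)1_{\Omega^c}\big)\lesssim e^{-c\theta/a^2}.
\end{equation}

Next condition on $\chi$ and on $U=(U_k)$. Let $b$ and $\Sigma$ be the conditional mean and covariance of $S_I$. Jensen's inequality gives $\E w(b)\le\E w(S_I)\lesssim1$. On $\Omega$, Lemma \ref{dom} gives $c\theta\,\Id\le\Sigma\le C\,\Id$, and
\[
S_I=b+\Sigma^{1/2}T,
\]
where $T$ is a dominated sum with $\beta=\beta(\varepsilon)$. Its matrices are $B_k=\Sigma^{-1/2}A_k\Cov(V_k)^{1/2}$, for those $k\in I$ with $\chi_k=1$. They satisfy $\|B_k\|_{\HS}^2\le C\alpha_k^2/\theta$ and $\|B_k\|^2\le Ca^2/\theta$. So Lemma \ref{saddle} applies, with $\tau_0=C/\theta$. We also have $w(x+b+\Sigma^{1/2}y)\lesssim w(x)w(b)w(y)$.

For (a), set $P_I'f(x)=\E\big(1_\Omega f(x+b+\Sigma^{1/2}W)\big)$, with $W$ independent of $(\chi,U)$. The bound on $P_I'$ follows from \eqref{gauss}. The bound on $P_I''$ follows from the first assertion of Lemma \ref{saddle}, from \eqref{bad}, and from $a^2\le\tau$.

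Part (b) is trivial if $|h|\ge\sqrt{c\theta}$. Otherwise, apply the second assertion of Lemma \ref{saddle} with the shift $-\Sigma^{-1/2}h$, and use \eqref{bad}.
\end{proof}

\subsection{Proofs of the results in Section \ref{results}}\label{proofs}

\subsubsection{Proof of Theorem \ref{main}}

We may assume that $a\le a_1$, for a small constant $a_1=a_1(s,q,\varepsilon)$. Indeed, if $a>a_1$, then $\Lambda_s\ge a_1^s$ and $e^{-c/a^2}\ge e^{-c/a_1^2}$. The left hand side of \eqref{mainbound} is always $\lesssim\|\partial f\|_w$, so the theorem holds in that case.

\textbf{Step 1: the blocks.} Put $\theta_1=\varepsilon/(32\max(q,1))$ and $\theta_2=\varepsilon/(32\lceil s\rceil+16)$. Let $\alpha_*$ be small enough for Lemma \ref{block} with both values of $\theta$, and set
\[
I_*=\{k>q:\ \varepsilon_k\ge\varepsilon/2,\ \alpha_k\le\alpha_*\}.
\]
By \eqref{reg}, the indices with $\varepsilon_k\ge\varepsilon/2$ carry a covariance at least $(\varepsilon/2)\Id$. Since $\tau\le1$, at most $q+\alpha_*^{-4}$ of them are missing from $I_*$. So $\sigma_{I_*}\ge(\varepsilon/4)\Id$ if $a_1$ is small.

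Assign each $k\in I_*$, independently, to at most one of the sets
\[
I_1,\dots,I_{2q}\quad\text{and}\quad I_0',I_1',\dots,I_{2\lceil s\rceil}' .
\]
Each $I_i$ is chosen with probability $1/(4q)$, and each $I_i'$ with probability $1/(4\lceil s\rceil+2)$. If $a_1$ is small, Lemma \ref{matrix} shows that, with positive probability, $\sigma_{I_i}\ge\theta_1\Id$ and $\sigma_{I_i'}\ge\theta_2\Id$ for all $i$. Fix such an assignment. Lemma \ref{block} applies to all these blocks.

\textbf{Step 2: absorbing the derivative.} We claim that $\mathcal A=P_{I_1}\cdots P_{I_{2q}}$ satisfies
\begin{equation}\label{absorb}
\|\mathcal A\,\partial f\|_w\lesssim\|f\|_w+e^{-c/a^2}\|\partial f\|_w,\qquad c=c(\varepsilon).
\end{equation}
This is trivial if $q=0$. For $q\ge1$, let $\eta=e^{-c\theta_1/a^2}$, with $c$ from Lemma \ref{block}(b). We may assume $q\eta\le1$. Define the averages $\mathcal M_jf(x)=\eta^{-1}\int_0^\eta f(x+tu_j)\,dt$, and split
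\[
P_{I_i}=\mathcal G_i+\mathcal B_i,\qquad\mathcal G_i=P_{I_i}\mathcal M_1\cdots\mathcal M_q .
\]
We have $\mathcal M_j\partial_{u_j}f=(f(\cdot+\eta u_j)-f)/\eta$. So Lemma \ref{block}(b) shows that, for the norm $\|\cdot\|_w$, each $\mathcal G_i\partial_{u_j}$ is a convolution operator of norm $\lesssim1$, and each $\mathcal B_i$ has norm $\lesssim\eta$.

Expand $\prod_i(\mathcal G_i+\mathcal B_i)$. A term with at least $q$ factors $\mathcal G_i$ absorbs all $q$ derivatives, and contributes $\lesssim\|f\|_w$. Every other term has more than $q$ factors $\mathcal B_i$, and contributes $\lesssim\eta^q\|\partial f\|_w$. Since $q\theta_1=\varepsilon/32$, this proves \eqref{absorb}.

\textbf{Step 3: smoothing the test function.} Let $\mathcal C=\prod_{i=1}^{2\lceil s\rceil}P_{I_i'}$. Decompose each factor by Lemma \ref{block}(a), and put $\mathcal C''=\prod_iP_{I_i'}''$ and $\mathcal C'=\mathcal C-\mathcal C''$. Every term of $\mathcal C'$ contains a smoothing factor $P'_{I_i'}$. Together with \eqref{delta}, this gives
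\begin{equation}\label{amplify}
\|\mathcal C'g\|_{J,w}\lesssim\|g\|_w,\qquad\|\mathcal C''g\|_w\lesssim\tau^{\lceil s\rceil}\|g\|_w\le\Lambda_s\|g\|_w .
\end{equation}

\textbf{Step 4: conclusion.} Let $I'$ be the union of $\{1,\dots,q\}$ and of all the blocks except $I_0'$. Let $I$ be its complement, which contains $I_0'$. Both $\sigma_I$ and $\sigma_{I'}$ are at least $\theta_2\Id$, so $\cE_I$ and $\cE_{I'}$ are convolutions with Schwartz functions. Write
\[
P-\cE=(P_I-\cE_I)P_{I'}+(P_{I'}-\cE_{I'})\cE_I+(\cE_I\cE_{I'}-\cE),
\]
and apply this identity to $\partial f$.

By \eqref{gauss}, $\|\cE_I\partial f\|_{J,w}\lesssim\|f\|_w$. So Theorem \ref{smooth} bounds the second term by $C\Lambda_s\|f\|_w$. The third term is $(\Gamma_I\Gamma_{I'}-\Gamma)\partial P^Gf$. It has the same bound, by Lemma \ref{cumulants} and \eqref{gauss}.

The first term is $(P_I-\cE_I)(\mathcal C'g+\mathcal C''g)$, where $g=P_{\{1,\dots,q\}}\mathcal A\,\partial f$. For $\mathcal C'g$ we use Theorem \ref{smooth}. For $\mathcal C''g$ we use that $P_I$ and $\cE_I$ have norms $\lesssim1$ for $\|\cdot\|_w$. By \eqref{amplify}, the first term is $\lesssim\Lambda_s\|g\|_w$. Altogether,
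\begin{equation}\label{final}
\|(P-\cE)\partial f\|_w\lesssim\Lambda_s\big(\|f\|_w+\|P_{\{1,\dots,q\}}\mathcal A\,\partial f\|_w\big).
\end{equation}
Now use \eqref{absorb} and evaluate at $x=0$. \qed

\subsubsection{Proof of Proposition \ref{density}}

Let $f\in C_c^\infty(\R^d)$ and $\tilde f=P_{\{1,\dots,q\}}f$. Moving one derivative onto each $p_k$ gives $\|\partial\tilde f\|_w\le D^q\|f\|_w$. If $a\le a_1$, apply \eqref{absorb} to $\tilde f$ and insert the result in \eqref{final}. We obtain
\[
|(P-\cE)\partial f(0)|\lesssim\Lambda_s\big(1+D^qe^{-c/a^2}\big)\|f\|_w .
\]
If $a>a_1$, the same bound follows from $|P\partial f(0)|\lesssim D^q\|f\|_w$ and \eqref{gauss}. Since $p_S\in W^{q,1}$, we can integrate by parts. Taking the supremum over $|f|\le w$ completes the proof. \qed

\appendix
\section{Inequalities}

We use the following four published results.

\emph{Ball's inequality} \cite{Ba}. Let $e_l$ be unit vectors and $c_l>0$, with $\sum_lc_l\,e_l\otimes e_l=\Id_d$. For nonnegative integrable functions $g_l$,
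\begin{equation}\label{ball}
\int_{\R^d}\prod_lg_l(e_l\cdot\xi)^{c_l}\,d\xi\le\prod_l\Big(\int_\R g_l\Big)^{c_l}.
\end{equation}

\emph{Rosenthal's inequality} \cite{Pin}. For independent centred vectors $Z_k$ in a Hilbert space and $p\ge2$, with $C_p$ depending only on $p$,
\begin{equation}\label{rosenthal}
\E\Big|\sum_kZ_k\Big|^p\le C_p\Big(\Big(\sum_k\E|Z_k|^2\Big)^{p/2}+\sum_k\E|Z_k|^p\Big).
\end{equation}

\emph{Pisier's inequality} \cite[Theorem 2.2]{Pis}. For a Lipschitz function $f$,
\begin{equation}\label{pisier}
\E e^{f(W)-\E f(W)}\le\E e^{\pi^2|\nabla f(W)|^2/8}.
\end{equation}

\emph{Convex concentration} \cite[Theorem 6.10]{BLM}. Let $f$ be convex and $\ell$-Lipschitz on $[0,1]^n$, and let $\chi\in[0,1]^n$ have independent coordinates. Then $\PP(f(\chi)>\E f(\chi)+t)\le e^{-t^2/(2\ell^2)}$ for $t>0$.

\medskip
The next lemma uses the Gaussian linearization of \cite{HKZ}. Its notation is that of a dominated sum.

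\begin{lemma}\label{tail}
Let $\fm$ be a finite measure, and let $\eta$ be an $\R^d$-valued function with $\int e^{v\cdot\eta}d\fm\le C_0e^{C_1|v|^2}$ for all $v$. If $\max_k\alpha_k^2\le r^2/(8C_1)$, then
\[
\fm\big(\max_k|B_k^*\eta|>r\big)\le CC_0\,\tau^2e^{-c/a^2},
\]
where $c$ and $C$ depend only on $r$ and $C_1$.
\end{lemma}

\begin{proof}
Let $t=1/(8C_1\|B_k\|^2)$, and let $G$ be standard Gaussian in the domain of $B_k$. Then
\[
\int e^{t|B_k^*\eta|^2}d\fm=\E\int e^{\sqrt{2t}\,B_kG\cdot\eta}\,d\fm\le C_0\prod_i(1-4tC_1s_{ki}^2)^{-1/2}\le C_0e^{4tC_1\alpha_k^2}.
\]
Markov's inequality gives $\fm(|B_k^*\eta|>r)\le C_0e^{-tr^2/2}\le CC_0\|B_k\|^4e^{-c/a^2}$. Sum over $k$.
\end{proof}

\begin{lemma}\label{matrix}
Assume $\tau\le1$ and $\sigma_I\ge\theta\,\Id$. Let $\chi_k$, $k\in I$, be independent Bernoulli variables with parameter $p$. If $3a^2\le\theta^3(p/4)^4$, then
\[
\PP\Big(\sum_{k\in I}\chi_k\sigma_k\ge\frac p2\,\sigma_I\Big)\ge1-e^{-p^2\theta/(32a^2)} .
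\]
\end{lemma}

\begin{proof}
Put $\tilde\sigma_k=\sigma_I^{-1/2}\sigma_k\sigma_I^{-1/2}$ and $Z=\sum_{k\in I}(p-\chi_k)\tilde\sigma_k$. Then $\sum_k\tilde\sigma_k=\Id$, $\|\tilde\sigma_k\|\le a^2/\theta$ and $\sum_k\tr\tilde\sigma_k^2\le\theta^{-2}$. For symmetric matrices, $\tr(ABAB)\le\tr(A^2B^2)$. Expanding the fourth power therefore gives
\[
\E\tr Z^4\le3\tr\Big(\Big(\sum_k\tilde\sigma_k^2\Big)^2\Big)\le\frac{3a^2}{\theta^3}.
\]
Hence $\E\lambda_{\max}(Z)\le p/4$. As a function of $\chi$, $\lambda_{\max}(Z)$ is convex. Its Lipschitz constant is at most $\sup_{|u|=1}(\sum_k(\tilde\sigma_ku\cdot u)^2)^{1/2}\le a/\sqrt\theta$. Apply convex concentration with $t=p/4$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ba} K. Ball, Volumes of sections of cubes and related problems. Lecture Notes in Math. 1376, Springer, 1989, 251--260.
\bibitem{BC} V. Bally, L. Caramellino, Asymptotic development for the CLT in total variation distance. \emph{Bernoulli} 22 (2016), 2442--2485.
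\bibitem{BCP} V. Bally, L. Caramellino, G. Poly, Convergence in distribution norms in the CLT for non identical distributed random variables. \emph{Electron. J. Probab.} 23 (2018), no. 45; arXiv:1606.01629.
\bibitem{BR} R. N. Bhattacharya, R. Ranga Rao, \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.
\bibitem{BCG} S. G. Bobkov, G. P. Chistyakov, F. G\"otze, Berry--Esseen bounds in the entropic central limit theorem. \emph{Probab. Theory Related Fields} 159 (2014); arXiv:1105.4119.
\bibitem{Bo} T. Bonis, Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields} 178 (2020).
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BG} S. Bubeck, S. Ganguly, Entropic CLT and phase transition in high-dimensional Wishart matrices. \emph{Int. Math. Res. Not.} (2018).
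\bibitem{CFP} T. Courtade, M. Fathi, A. Pananjady, Existence of Stein kernels under a spectral gap, and discrepancy bounds. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019).
\bibitem{FK} X. Fang, Y. Koike, Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. \emph{Ann. Appl. Probab.} 34 (2024).
\bibitem{HKZ} D. Hsu, S. Kakade, T. Zhang, A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.} 17 (2012).
\bibitem{Ja} S. Janson, \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{Ka} A. Katsevich, Saddle point approximation and central limit theorem for densities in high dimensions. arXiv:2510.21545.
\bibitem{La} A. Lanconelli, Prohorov-type local limit theorems on abstract Wiener spaces. arXiv:1607.04530.
\bibitem{Li} Z. Ling, The multivariate Berry--Esseen theorem with an absolute constant. arXiv:2611.02195.
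\bibitem{LPP} G. Livshyts, G. Paouris, P. Pivovarov, On sharp bounds for marginal densities of product measures. \emph{Israel J. Math.} 216 (2016).
\bibitem{Pin} I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22 (1994), 1679--1706.
\bibitem{Pis} G. Pisier, Probabilistic methods in the geometry of Banach spaces. Lecture Notes in Math. 1206, Springer, 1986, 167--241.
\bibitem{Pr} Yu. V. Prohorov, A local theorem for densities. \emph{Dokl. Akad. Nauk SSSR} 83 (1952), 797--800.
\bibitem{Zh} M. Zhilova, Sharp and explicit Berry--Esseen inequalities over convex sets. arXiv:2611.13106.
\end{thebibliography}

\end{document}
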